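\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\Norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Large distances with respect to a convex body:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let distances in $\RR^d$ be measured in a norm with unit ball $K$, and let
$A\subseteq\RR^d$ be measurable with upper density $\rho>0$.
By a theorem of Kolountzakis, every large number is a distance between two
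points of $A$, unless $K$ is a polytope with at most $O_d(1/\rho)$ facets.
We give a short proof from first principles. Its analytic half counts the mass
of one function on and off $A$, at a single scale. Its geometric half shifts an
almost flat piece of $\partial K$ by half a wavelength.
The constants improve as well: in every dimension, an exceptional polytope has
at most $1/\rho$ pairs of opposite facets.
\end{abstract}

\section{Introduction}

Throughout, $d\ge2$ and $K\subseteq\RR^d$ is a compact convex set with nonempty
interior and $K=-K$. We write $\Norm{\cdot}_K$ for the norm whose unit ball is
$K$. With a set $A\subseteq\RR^d$ we associate its distance set
$$
D_K(A)=\Set{\Norm{x-y}_K:\ x,y\in A}
$$
and, when $A$ is measurable, its upper (Banach) density
$$
\rho=\limsup_{\ell\to\infty}\ \sup_{Q}\frac{\Abs{A\cap Q}}{\Abs{Q}},
$$
where $Q$ runs over the translates of the cube $[0,\ell]^d$.

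When $K$ is a Euclidean ball and $\rho>0$, the set $D_K(A)$ contains a
half-line. This goes back to Furstenberg, Katznelson and Weiss \cite{fkw},
Falconer and Marstrand \cite{fm} and Bourgain \cite{bourgain}. Further proofs
were found by Bukh \cite{bukh}, Quas \cite{quas}, Oliveira and Vallentin
\cite{ov}, Morris \cite{morris}, and Lyall and Magyar \cite{lm}.
Kolountzakis \cite{kol} showed that the conclusion survives for every $K$ other
than a polytope with $O_d(1/\rho)$ facets. Our purpose is to give a simpler
proof of his result.

We keep his terminology. The Fourier transform of a finite measure is
$$
\ft\sigma(\xi)=\int e^{-2\pi i\inner{x}{\xi}}\,d\sigma(x),
$$
and, for $\epsilon>0$, the measure $\sigma$ is {\em $\epsilon$-good} when
$\Abs{\ft\sigma}\le\epsilon$ outside some ball. The result of \cite{kol} has an
analytic and a geometric part. Here is the first.

\begin{theorem}\label{th:analytic}
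Let $A\subseteq\RR^d$ be measurable with upper density $\rho>0$. If $\partial K$
carries an $\epsilon$-good probability measure for some $\epsilon<\rho$, then
$D_K(A)\supseteq[t_0,\infty)$ for some $t_0$.
\end{theorem}

The second part says when such a measure exists.

\begin{theorem}\label{th:geometric}
Let $N$ be a positive integer.
\begin{itemize}
\item[(a)] If $K$ is a polytope with $N$ pairs of opposite facets and
$\partial K$ carries an $\epsilon$-good probability measure, then
$\epsilon\ge1/N$.
\item[(b)] If $K$ is a polytope with at least $N$ pairs of opposite facets, or
is not a polytope, then for each $\delta>0$ there is a
$(\frac1N+\delta)$-good probability measure on $\partial K$.
\end{itemize}
\end{theorem}

These are Theorems 1 and 2 of \cite{kol} with better constants. There the first
is proved for $\epsilon\le C_d\,\rho$, with a small constant $C_d$ depending on
the dimension, and the bound in (a) is $1/(\sqrt2N)$. By (b), the bound $1/N$ is
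best possible. Taking $N$ and $\delta$ with $\frac1N+\delta<\rho$, we get the
statement announced in the abstract.

\begin{corollary}\label{cor:main}
Let $A\subseteq\RR^d$ be measurable with upper density $\rho>0$. Then $D_K(A)$
contains a half-line, unless $K$ is a polytope with at most $1/\rho$ pairs of
opposite facets.
\end{corollary}

\begin{remark}\rm
The proof of Theorem \ref{th:analytic} in \cite{kol} follows Bourgain. It takes
a lacunary sequence of missing distances, rescales to the unit ball, estimates
three ranges of frequencies separately, and selects a scale by pigeonholing.
The short Euclidean proof in \cite{ov} also needs a lacunary sequence, together
with periodization and a linear programming bound.

The closest argument to ours is the Euclidean proof of Lyall and Magyar
\cite[\S2]{lm}, which uses one distance at a time. Two of our ingredients appear
there: no large cube is much denser than $\rho$, and blurring at a scale far
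below the distance is controlled by the multiplier in \eqref{multiplier} below.
(The blurring principle is older; see \cite{bourgain,bukh}.) Lyall and Magyar go
on to prove that a rescaled piece of $A$ is uniformly distributed in mean
square, and then apply a generalized von Neumann inequality to its balanced
function. We replace those steps by the one-line mass count \eqref{mass}, which
also gives the linear relation between $\epsilon$ and $\rho$ that Theorem
\ref{th:analytic} requires.
\end{remark}

\begin{remark}\rm
For Theorem \ref{th:geometric}(b) the only earlier proof we know is that of
\cite{kol}, and we keep its idea of giving equal mass to $N$ pieces of
$\partial K$ which face in different directions. In \cite{kol} the pieces are
located through the area measure of $K$. Their Fourier transforms are shown to
decay by a Lusin-type theorem for the normal and an approximation by polytopes
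in which a whole family of projections must converge uniformly in $L^1$.
We observe that decay is not needed. It is enough for the transforms to be
eventually smaller than $\delta$, and the pieces may depend on $\delta$. For a
small piece near a point where a ball touches $\partial K$ from inside, this
follows from the half-period shift familiar from the classical proof of the
Riemann--Lebesgue lemma. (Finite differences are applied to Fourier transforms
of surfaces, for another purpose, in \cite{bhi}.) In part (a) we keep the
pigeonhole step of \cite{kol} and replace Wiener's theorem by an average over an
arithmetic progression.
\end{remark}

We also recall how \cite{kol} deduces an extension of a planar theorem of
Iosevich and \L aba \cite{il}. Call $\Lambda\subseteq\RR^d$
{\em well-distributed} when it meets all cubes of some fixed size.

\begin{corollary}\label{cor:discrete}
{\rm (Kolountzakis \cite{kol})}
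If $\Lambda$ is well-distributed and $D_K(\Lambda)$ misses infinitely many
disjoint subintervals of $(0,\infty)$ of a fixed length $s>0$, then $K$ is a
polytope.
\end{corollary}

\noindent{\bf Proof of Corollary \ref{cor:discrete}.}
The points at $K$-distance less than $s/4$ from $\Lambda$ form an open set $A$
of positive upper density. Each element of $D_K(A)$ differs by less than $s/2$
from an element of $D_K(\Lambda)$. So $D_K(A)$ misses the midpoints of the
intervals, which are unbounded, and Corollary \ref{cor:main} applies.
\Qed

\section{Proofs of the main theorems}

\noindent{\em Notation}: $\chi_E$ is the indicator function of $E$, and
$\Abs{x}$ is the Euclidean length of a vector $x$. The image of a measure
$\sigma$ under $x\mapsto tx$ is $\sigma_t$, so that
$\ft{\sigma_t}(\xi)=\ft\sigma(t\xi)$.

\medskip
\noindent{\bf Proof of Theorem \ref{th:analytic}.}
After removing a null set we may assume that $A$ is a Borel set. Let $\sigma$ be
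a probability measure on $\partial K$ with $\Abs{\ft\sigma(\xi)}\le\epsilon$ for
$\Abs\xi\ge R$. Since $\epsilon<\rho$ we have
$\epsilon\rho+\rho(1-\rho)<\rho$, so we can fix $\beta>\rho$ with
\begin{equation}\label{beta}
\epsilon\rho+\beta(1-\rho)<\rho .
\end{equation}
Let $\phi$ be the uniform probability density on $[-\ell/2,\ell/2]^d$. By the
definition of $\rho$ we can fix $\ell$ so that $\chi_A*\phi\le\beta$ everywhere.
Then $\psi=\phi*\phi$ is a compactly supported probability density with
$\chi_A*\psi\le\beta$ and $0\le\ft\psi\le1$. There is $t_0>0$ such that
\begin{equation}\label{multiplier}
\bigl(1-\ft\psi(\xi)\bigr)\,\Abs{\ft\sigma(t\xi)}\le\epsilon
\qquad(\xi\in\RR^d,\ t\ge t_0).
\end{equation}
Indeed, both factors lie in $[0,1]$. The first is at most $\epsilon$ on some
ball $\Abs\xi\le c$, by continuity, and the second is at most $\epsilon$ off
that ball once $t\ge R/c$.

Suppose that some $t\ge t_0$ is not in $D_K(A)$. Given a cube $Q$, put
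$$
E=A\cap Q,\qquad g=\chi_E*\sigma_t,\qquad u=g*\psi .
$$
No two points of $E$ are at $K$-distance $t$, so $g$ vanishes on $E$. The
Cauchy--Schwarz inequality, Plancherel's theorem and \eqref{multiplier} give
$$
\int_E u=\int_E(u-g)\le\Norm{\chi_E}_2\Norm{u-g}_2
\le\epsilon\Norm{\chi_E}_2^2=\epsilon\Abs E .
$$
Moreover $u=(\chi_E*\psi)*\sigma_t$ has integral $\Abs E$, is at most $\beta$
everywhere, and vanishes outside a cube $Q'\supseteq Q$ whose side exceeds that
of $Q$ by an amount independent of $Q$. Hence
\begin{equation}\label{mass}
\Abs E=\int_E u+\int_{Q'\setminus E}u
\le\epsilon\Abs E+\beta\bigl(\Abs{Q'}-\Abs E\bigr).
\end{equation}
Divide by $\Abs Q$ and, with $t$ fixed, let $Q$ run through cubes with
$\Abs Q\to\infty$ and $\Abs E/\Abs Q\to\rho$. As $\Abs{Q'}/\Abs Q\to1$, we get
$\rho\le\epsilon\rho+\beta(1-\rho)$, contrary to \eqref{beta}.
\Qed

We turn to the geometry. Call $p\in\partial K$ a {\em round point} with normal
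$n$, where $\Abs n=1$, if for some $a>0$ the Euclidean ball with center $p+an$
and radius $a$ lies in $K$. A hyperplane supporting $K$ at such a point also
supports the ball, so it is $p+n^\perp$.

\begin{lemma}\label{lm:shift}
Let $p$ be a round point with normal $n$, and let $0<\delta<1$. There are a
probability measure $\mu$ on $\partial K$ and a number $R>0$ such that
$\Abs{\ft\mu(\xi)}\le\delta$ whenever $\Abs\xi\ge R$ and $\xi$ is outside the
double cone
$$
C(n,\delta)=\Set{\xi\in\RR^d:\ \dist(\xi,\RR n)<\delta\Abs\xi}.
$$
\end{lemma}

\noindent{\bf Proof.}
Let $H=n^\perp$ and let $a$ be as above. For $y\in H$ with $\Abs y\le a$ put
$$
h(y)=\min\Set{s:\ p+y+sn\in K},\qquad \gamma(y)=p+y+h(y)n\in\partial K .
$$
The function $h$ is convex, and $0\le h(y)\le\Abs y^2/a$, because $p+H$ supports
$K$ and the ball contains $p+y+(\Abs y^2/a)n$. Let $r=a\delta^2/(9\pi)$. Then
\begin{equation}\label{flat}
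\Abs{h(z)-h(y)}\le\frac{\delta^2}{\pi}\Abs{z-y}
\qquad(\Abs y,\Abs z\le2r).
\end{equation}
To see this, prolong the segment from $y$ to $z$ by a length $r$, to a point
$w$ with $\Abs w\le3r$. By convexity the slope of $h$ from $y$ to $z$ is at most
$(h(w)-h(z))/r\le9r/a=\delta^2/\pi$, and the roles of $y$ and $z$ can be
exchanged.

Let $B=\Set{y\in H:\ \Abs y\le r}$, let $\lambda$ be Lebesgue measure on $H$
normalized by $\lambda(B)=1$, and let $\mu$ be the image of $\lambda|_B$ under
$\gamma$. Thus
$$
\ft\mu(\xi)=\int_BF\,d\lambda,\qquad F(y)=e^{-2\pi i\inner{\gamma(y)}{\xi}} .
$$
Take a nonzero $\xi\notin C(n,\delta)$. Its orthogonal projection $\xi'$ onto
$H$ has length at least $\delta\Abs\xi$, so the vector
$v=\xi'/(2\Abs{\xi'}^2)\in H$ satisfies
$$
\inner{v}{\xi}=\frac12,\qquad \Abs v\le\frac1{2\delta\Abs\xi}.
$$
Choose $R$ so large that $\Abs\xi\ge R$ forces $\Abs v\le r$ and
$\lambda\bigl(B\,\triangle\,(B+v)\bigr)\le\delta$. For such $\xi$ and for
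$y\in B$, inequality \eqref{flat} gives
$$
\Abs{\inner{\gamma(y+v)-\gamma(y)}{\xi}-\frac12}
\le\Abs{h(y+v)-h(y)}\,\Abs\xi\le\frac{\delta}{2\pi},
$$
and so $\Abs{F(y)+F(y+v)}\le\delta$. Both terms on the right of
$$
2\ft\mu(\xi)=\int_B\bigl(F(y)+F(y+v)\bigr)\,d\lambda(y)
+\left(\int_BF\,d\lambda-\int_{B+v}F\,d\lambda\right)
$$
therefore have modulus at most $\delta$.
\Qed

\noindent{\bf Proof of Theorem \ref{th:geometric}.}
(a) Write $K=\Set{x:\ \Abs{\inner{x}{w_j}}\le1,\ j=1,\ldots,N}$ with
$w_j\ne0$, and let $\sigma$ be an $\epsilon$-good probability measure on
$\partial K$. The $N$ sets $Z_j=\Set{x:\ \inner{x}{w_j}\in\ZZ}$ cover
$\partial K$, so $\sigma(Z_j)\ge1/N$ for some $j$. The averages
$\frac1M\sum_{m=1}^Me^{-2\pi im\inner{x}{w_j}}$ converge boundedly to
$\chi_{Z_j}(x)$. Integrating them, we find
$$
\frac1N\le\sigma(Z_j)
=\lim_{M\to\infty}\frac1M\sum_{m=1}^M\ft\sigma(mw_j)\le\epsilon .
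$$

(b) We first find $N$ round points whose normals $n_1,\ldots,n_N$ are pairwise
non-parallel. For a polytope, take relative interior points of $N$ non-parallel
facets. For any $K$, a point of $\partial K$ nearest to a given interior point
is round, so the round points are dense in $\partial K$. If they have only
finitely many normals, then the corresponding supporting hyperplanes are finite
in number, and hence cover $\partial K$. Every segment from $0$ to a point
outside $K$ then crosses one of them, so $K$ is the intersection of finitely
many half-spaces. Thus, if $K$ is not a polytope, there are infinitely many
normals to choose from.

We may decrease $\delta$, so assume that $\delta<1$ and that the cones
$C(n_j,\delta)$ are pairwise disjoint. Let $\mu_1,\ldots,\mu_N$ be the measures
given by Lemma \ref{lm:shift} at our $N$ points, and let $\sigma$ be their
average. Each $\xi$ lies in at most one of the cones, and
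$\Abs{\ft{\mu_j}}\le1$ everywhere. For all large $\Abs\xi$ we conclude that
$$
\Abs{\ft\sigma(\xi)}\le\frac{1+(N-1)\delta}{N}\le\frac1N+\delta ,
$$
as required.
\Qed

\end{document}
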